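# The conservation laws of the Fermi–Pasta–Ulam–Tsingou chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hydrodynamics of anharmonic chains assumes that stretch, momentum and energy are the only conserved fields, unless the chain is harmonic or Toda. We prove this for every analytic potential and all analytic quasi-local densities, with no assumption on their rate of decay. The result holds even for formal power series whose coefficients have integrable Fourier transforms, and we find the exact degree at which the obstruction appears. For every smooth potential other than the harmonic and Toda ones, we also classify the distributional conservation laws of finite range, and deduce that stationary finite-range Gibbs states are thermal.

## 1. The problem and previous results

Let $V$ be smooth on an open interval. The Fermi–Pasta–Ulam–Tsingou (FPUT) chain is
$$\dot r_n=p_{n+1}-p_n,\qquad \dot p_n=V'(r_n)-V'(r_{n-1}),\qquad n\in\mathbb Z. \tag{1}$$
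Write $D$ for the total time derivative and $S$ for the shift $n\mapsto n+1$. The stretch $r_n$, the momentum $p_n$ and the energy $e_n=p_n^2/2+V(r_n)$ are conserved densities.

Call $V$ **exceptional** if $V''=Ce^{\gamma r}$ for some constants $C,\gamma$. Up to affine terms, these are the zero, harmonic and Toda potentials. They have a further conservation law:
$$D\Big[(p_n+p_{n+1})V'(r_n)+\tfrac{\gamma}{3}p_n^3\Big]=(S-1)\Big[V'(r_n)V'(r_{n-1})+p_n^2V''(r_{n-1})\Big]. \tag{2}$$

The problem is to show that no other potential has an additional conservation law. In setting up fluctuating hydrodynamics, Spohn [2, §2] writes: "At this point we assume that there are no further local conservation laws. Unfortunately our assumption, while reasonable, is extremely difficult to check." Densities of infinite range are an essential part of the question, because they would enter hydrodynamics just as finite-range ones do.

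The closest results known to me are the following.

* **Finite range.** Yamilov classified the Toda-type lattices with higher symmetries and smooth local conservation laws of high order [3]; see also [4]. Among nonlinear chains (1), his integrability conditions single out Toda. The method works downwards from the largest range, so it does not apply to infinite range. The same is true of the non-integrability proofs for quantum chains by Shiraishi and Hokkyo [5].
* **Finite chains.** Ziglin's method gives non-integrability results for particular polynomial potentials at a fixed particle number [6].
* **Resonances.** Zakharov and Schulman [7] showed formally that an extra integral of a wave system forces either a vanishing scattering amplitude or an extra collisional invariant. Lukkarinen and Spohn [8, Theorem 2.2] proved that the $L^1$ collisional invariants of FPUT *four*-wave scattering are spanned by phonon number and energy. That theorem concerns the kinetic equation, reviewed in [9].
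* **Approximate integrals.** Grava, Maspero, Mazzuca and Ponno [10] proved that the Toda integrals are adiabatic invariants of FPUT in the thermodynamic limit.
* **Stationary states.** Fritz, Funaki and Lebowitz [11] characterised these for oscillator systems with added noise. Gurevich and Suhov [12] related stationary Gibbs states of continuum particle systems to additive first integrals.

## 2. Results

Throughout, put $u_{2n}=p_n$ and $u_{2n+1}=r_n$.

### 2.1 Infinite range

Fix a uniform state $(\bar r,\bar p)$ with $V''(\bar r)=c^2\ne0$. Use $r-\bar r$, $(p-\bar p)/c$ and $ct$ as new variables. An imaginary $c$ is harmless, since we work with complex formal series. The force $V'$ in (1) is replaced by
$$\Phi(r)=r+\sum_{s\ge2}v_s\frac{r^s}{s!},\qquad v_s=\frac{V^{(s+1)}(\bar r)}{V''(\bar r)}.$$
Put $\gamma=v_2$. The **tangent Toda chain** has force $\Phi_T(r)=(e^{\gamma r}-1)/\gamma$, read as $r$ if $\gamma=0$. Let $m\ge4$ be the least integer such that
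$$\kappa:=v_{m-1}-\gamma^{m-2}\neq0. \tag{3}$$
Thus $m$ is the first degree at which the potential departs from Toda. It is finite whenever $V$ is analytic and not exceptional. For a nonlinear chain with $V=r^2/2+b_3r^3/3+b_4r^4/4$ and $\bar r=0$, we have $m=4$, except that $m=5$ when $b_4=2b_3^2/3$.

For $|z|=1$, let $w_z=(z^j)_{j\in\mathbb Z}$ and $\lambda(z)=z-z^{-1}$. The linearised equation $\dot u_j=u_{j+1}-u_{j-1}$ has the solutions $e^{\lambda(z)t}w_z$. Give the compact group
$$\mathbb T_k=\{z\in(S^1)^k:(z_1\cdots z_k)^2=1\}$$
its Haar probability measure.

Consider a density $\rho=\sum_kB_k(u,\dots,u)/k!$, where $B_k$ is symmetric and $k$-linear. Its **symbols** are
$$q_k(z)=B_k(w_{z_1},\dots,w_{z_k}),\qquad z\in\mathbb T_k,\quad k\ge1.$$
They are the Fourier transforms of the coefficients of $\sum_nS^n\rho$. A difference $(S-1)\rho$ has zero symbols.

For $I\subset[k]=\{1,\dots,k\}$, put $z_I=\prod_{i\in I}z_i$. If $|I|\ge2$, the $|I|$-linear Taylor form of the vector field sends $(w_{z_i})_{i\in I}$ to $\frac12v_{|I|}\lambda(z_I)(w_{z_I}+w_{-z_I})$. Hence $D\rho$ has the symbols
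$$(Dq)_k(z)=\Omega_k(z)q_k(z)+\sum_{\substack{I\subset[k]\\|I|\ge2}}\frac{v_{|I|}}2\lambda(z_I)\sum_\pm q_{k-|I|+1}\big(\pm z_I,(z_j)_{j\notin I}\big), \tag{4}$$
where $\Omega_k=\sum_i\lambda(z_i)$.

Each substitution in (4) is a surjective homomorphism of compact groups followed by a translation, so it preserves Haar measure. Therefore (4) extends continuously to $L^1$.

Define a **formal extensive observable** to be any sequence $q=(q_k)_{k\ge1}$ of symmetric functions $q_k\in L^1(\mathbb T_k)$. No growth condition in $k$ is imposed. By Plancherel's theorem, this class contains all series whose coefficients, in each degree, are square-summable modulo translation. That is exactly the condition for each Wick-ordered term to have finite variance per site in the harmonic Gibbs state.

**Theorem 1.** *Suppose $m<\infty$, and let $m\le M\le\infty$. Let $q$ be a formal extensive observable with $(Dq)_k=0$ for all $k\le M$. Then $q$ agrees in all degrees $k\le M$ with a linear combination of stretch, momentum and energy. The statement is false for $M=m-1$.*

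In particular, no correction of higher degree, of any range in this class, improves the order to which the Toda integral (2) is conserved.

**Corollary 2.** *Let $V$ be real-analytic and not exceptional. Let $\rho$ be a uniform limit of bounded holomorphic functions of finitely many variables, on a complex polydisc $\sup_j|u_j-\bar u_j|<\delta$ about a uniform state $\bar u$. On $N$-periodic configurations put $\mathcal Q_N=\sum_{n=0}^{N-1}S^n\rho$.*

*If $\mathcal Q_N$ is a first integral of the $N$-periodic chain for infinitely many $N$, then there are constants $c_0,\dots,c_3$ such that*
$$\mathcal Q_N=\sum_{n=0}^{N-1}(c_0+c_1r_n+c_2p_n+c_3e_n)\qquad\text{for every }N.$$

### 2.2 Finite range

Here we use the original variables. A family $(\rho_n)$ has **finite range** if, for some $R$, each $\rho_n$ depends only on $t$ and on the $u_j$ with $|j-2n|\le R$. Translation invariance is not assumed.

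**Theorem 3.** *Let $V$ be smooth and not exceptional. Let $(\rho_n)$ and $(J_n)$ be finite-range families of distributions with $D\rho_n=J_n-J_{n+1}$. Then*
$$\rho_n=c_1r_n+c_2p_n+c_3e_n+c_4(nr_n+tp_n)+k_{n+1}-k_n+b_n(t),$$
*where the $c_i$ are constants and $(k_n)$ has finite range.*

The fourth density expresses the uniform motion of the centre of mass. It is absent when $\rho_n$ does not depend explicitly on time.

Call a probability measure $\mu$ **stationary** if $p_n$ and $V'(r_n)$ are integrable and $\int Df\,d\mu=0$ for every smooth compactly supported function $f$ of finitely many $u_j$.

**Corollary 4.** *Let $V$ be smooth and not exceptional. Let $\mu$ be stationary, and Gibbs for a smooth finite-range interaction that need not be translation invariant. Then $\mu$ is a product measure with one-site density proportional to $\exp(-c_1r_n-c_2p_n-c_3e_n)$.*

### 2.3 What is new, and the method

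The main new results are Theorem 1 and Corollary 2. To my knowledge, infinite-range conserved quantities of the infinite FPUT chain had not been excluded in either class.

For smooth autonomous densities, Theorem 3 is close to Yamilov's theory, and its proof uses his first integrability condition. What it adds is a complete list that allows distributions, explicit dependence on $n$ and $t$, and arbitrary zeros of $V''$.

Observables that have infinite range and no power series expansion are not covered. In particular, I do not prove ergodicity at a fixed positive temperature.

One step of the finite-range proof parallels an idea of Peng and Hydon [1, Proposition 2.2]. If a point symmetry of a differential-difference equation changes time at the rate $\xi$, compatibility with the shift forces $S\xi=\xi$. Variables at different sites are independent coordinates, so $\xi$ can depend on neither the site nor the field.

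By the differential-difference Noether theorem [1], conservation laws generate symmetries. In Section 3 we apply a similar argument to the leading coefficient of a symmetry of arbitrary finite range.

At infinite range there is no leading coefficient. Instead, the quadratic part of a conserved quantity shifts each Fourier mode in time at its own rate, and Section 4 proves that this rate cannot depend on the mode. This uses the Zakharov–Schulman mechanism and two further ingredients. Toda's multisoliton formula removes the intermediate small divisors, and a long-wave limit solves the resulting functional equation for every $m$.

## 3. Finite range

Let $h_j(u)=u^2/2$ for even $j$ and $h_j=V$ for odd $j$. Write $h_j'=h_j'(u_j)$, $a_j=h_j''(u_j)$ and $\partial_j=\partial/\partial u_j$. Then
$$D=\partial_t+\sum_j(h'_{j+1}-h'_{j-1})\partial_j,\qquad \partial_iD=D\partial_i+a_i(\partial_{i-1}-\partial_{i+1}). \tag{5}$$

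For a finite-range family $(\rho_n)$, put $Q_i=\sum_n\partial_i\rho_n$, which is a finite sum. Applying $\partial_i$ to a conservation law and summing over $n$ gives
$$DQ_i+a_i(Q_{i-1}-Q_{i+1})=0. \tag{6}$$
The Noether symmetry has characteristic $Q_{i+1}-Q_{i-1}$. For $\rho_n=\xi e_n$ this is the time shift $\xi\dot u_i$.

**Proposition 5.** *If $V$ is not exceptional and (6) holds, then for some constants $c_1,\dots,c_4$,*
$$Q_{2n}=c_3p_n+c_2+c_4t,\qquad Q_{2n+1}=c_3V'(r_n)+c_1+c_4n.$$

*Proof.* The matrix $Q_{ij}=\partial_jQ_i$ is symmetric. Choose $K\ge0$ such that $Q_{ij}=0$ whenever $|i-j|>K$. Differentiating (6) gives, for $j\ne i$,
$$DQ_{ij}+a_i(Q_{i-1,j}-Q_{i+1,j})+a_j(Q_{i,j-1}-Q_{i,j+1})=0. \tag{7}$$

*Step 1: the leading coefficient depends only on time.* Put $T_i=Q_{i,i+K}$ and $P_i=a_i\cdots a_{i+K}$. No $P_i$ vanishes identically, because $V''\not\equiv0$.

If $l>i+K$, then $\partial_lT_i=\partial_{i+K}Q_{il}=0$. If $l<i$, then $\partial_lT_i=\partial_iQ_{l,i+K}=0$. So $T_i$ depends only on $t,u_i,\dots,u_{i+K}$.

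Equation (7) with $j=i+K+1$ reads
$$a_iT_{i+1}=a_{i+K+1}T_i. \tag{8}$$
Iterating $K+1$ times gives $P_iT_{i+K+1}=P_{i+K+1}T_i$. The factors with index $i$ and those with index $i+K+1$ involve disjoint sets of the variables $u_j$.

Pair this identity with a test function $\chi$ of the second set, chosen so that $\int\chi P_{i+K+1}=1$. We obtain $T_i=\xi_i(t)P_i$ for a distribution $\xi_i$. Since $a_iP_{i+1}=a_{i+K+1}P_i\not\equiv0$, equation (8) gives $\xi_{i+1}=\xi_i$. Thus
$$T_i=\xi(t)P_i.$$

*Step 2: if $K\ge1$, then $\xi=0$.* Restrict every $r_n$ to the open set $O=\{V''\ne0\}$. Put $\Gamma=V'''/V''$ and $\eta_i=Q_{i,i+K-1}/(a_i\cdots a_{i+K-1})$. Equation (7) with $j=i+K$, divided by $P_i$, is
$$\xi'+\xi\sum_{l=i}^{i+K}D\log|a_l|=\eta_{i+1}-\eta_i.$$
Here $D\log|a_{2n}|=0$ and $D\log|a_{2n+1}|=\Gamma(r_n)(p_{n+1}-p_n)$. Apply $\partial/\partial p_0$ and sum over $i$. Only finitely many terms are nonzero, and the right side telescopes. Hence
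$$(K+1)\,\xi(t)\,\big(\Gamma(r_{-1})-\Gamma(r_0)\big)=0.$$

If $\xi\neq0$, then $\Gamma$ equals a constant $\gamma$ on $O$. On a component of $O$ we then have $V''=Ce^{\gamma r}$ with $C\ne0$. By continuity of $V''$, that component is the whole domain, so $V$ is exceptional. Therefore $\xi=0$, and $K$ can be lowered by one.

*Step 3.* We may now take $K=0$. Step 1 gives $Q_i=\xi(t)h_i'+d_i(t)$, and (6) becomes
$$\xi'h_i'+d_i'+a_i(d_{i-1}-d_{i+1})=0.$$
For even $i$, this gives $\xi'=0$ and $d_i'=d_{i+1}-d_{i-1}$. For odd $i$, it then gives $d_i'=0$ and $d_{i-1}=d_{i+1}$, because $V''$ is not constant. Hence $d_{2n}=c_2+c_4t$ and $d_{2n+1}=c_1+c_4n$. ∎

**Proof of Theorem 3.** By Proposition 5, subtracting a combination of the four listed densities leaves a family $(\sigma_n)$, of some range $R$, with $\sum_n\partial_i\sigma_n=0$ for all $i$.

Let $A_j$ denote pairing in the variable $u_j$ with a fixed test function of integral one. Put $A_{<L}=\prod_{j<L}A_j$ and $A=\prod_jA_j$. For $L\le2n-R$ define the finite sum
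$$k_n^L=\sum_{l<n}(A_{<L}\sigma_l-A\sigma_l).$$
If $L\le i<2n-R$, no $\sigma_l$ with $l\ge n$ depends on $u_i$, so $\partial_ik_n^L=0$. Hence $k_n^{L+1}=A_Lk_n^L=k_n^L$ for $L<2n-R$.

Thus $k_n=k_n^L$ is independent of $L$ and has finite range. Finally, $k_{n+1}-k_n=\sigma_n-A\sigma_n$, and $A\sigma_n$ depends only on $t$. ∎

**Proof of Corollary 4.** Write the formal Gibbs weight as $\exp(-\sum_n\rho_n)$, define $Q_i$ as above, and put $\delta_if=Q_if-\partial_if$. Let $f$ be a test function of the variables in a large window about $i$. By (5),
$$D\delta_if=\delta_iDf-\delta_{i-1}(a_if)+\delta_{i+1}(a_if)+f\,\big[DQ_i+a_i(Q_{i-1}-Q_{i+1})\big].$$
The left side has mean zero by stationarity. The first three terms on the right have mean zero, by integration by parts in the conditional laws of $u_i$, $u_{i-1}$ and $u_{i+1}$.

The finite-dimensional marginals of $\mu$ have full support, so (6) holds. Proposition 5 applies, with $c_4=0$ because $Q_i$ is independent of $t$. The conditional law of each $u_i$ therefore has the stated form and does not depend on the other variables. ∎

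## 4. Infinite range

We use the normalisation of Section 2.1. Let $D_T$ be the operator (4) for the tangent Toda chain, in which $v_s$ is replaced by $\gamma^{s-1}$.

The term $I=[k]$ in (4) always vanishes, because $\lambda(\pm1)=0$. In particular, $q_1$ never appears in $Dq$.

### 4.1 An identity from Toda's solitons

Define the open set
$$\mathcal U=\{z\in\mathbb T_m:\ z_i^2\ne1\text{ for all }i,\quad z_iz_j\ne1\text{ for all }i\ne j\}.$$
Let $\varepsilon_1,\dots,\varepsilon_m$ be commuting indeterminates with $\varepsilon_i^2=0$. Put $\varepsilon_I=\prod_{i\in I}\varepsilon_i$ and $\lambda_I=\sum_{i\in I}\lambda(z_i)$.

**Lemma 6.** *For $z\in\mathcal U$, the tangent Toda chain has a solution*
$$y(t)=\sum_{\emptyset\ne I\subset[m]}\varepsilon_I\,e^{\lambda_It}\big(y_I^+w_{z_I}+y_I^-w_{-z_I}\big),$$
*where the $y_I^\pm$ are smooth functions on $\mathcal U$, with $y^+_{\{i\}}=1$ and $y^-_{\{i\}}=0$.*

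*Proof.* If $\gamma=0$, take a sum of linear waves. Otherwise we use the classical multisoliton formula [13]: the function
$$\tau_n=\sum_{I\subset[m]}\ \prod_{\substack{i,j\in I\\i<j}}\Big(\frac{z_i-z_j}{1-z_iz_j}\Big)^2\ \prod_{i\in I}C_iz_i^{2n}e^{\lambda(z_i)t}$$
satisfies
$$\tau_n\ddot\tau_n-\dot\tau_n^2=\tau_{n+1}\tau_{n-1}-\tau_n^2.$$
The coefficient of each monomial in the $C_i$ is a rational identity in the $z_i$. The formula therefore holds for $z\in\mathcal U$ and $C_i=\gamma z_i\varepsilon_i/\lambda(z_i)^2$. For this choice, $\log\tau_n$ is a finite sum. Set
$$\gamma r_n=\log\frac{\tau_{n+1}\tau_{n-1}}{\tau_n^2},\qquad \gamma p_n=\frac d{dt}\log\frac{\tau_n}{\tau_{n-1}}.$$
The bilinear identity says that $\frac{d^2}{dt^2}\log\tau_n=e^{\gamma r_n}-1$. So these functions solve the Toda equations.

The $\varepsilon_I$-coefficients of $r_n$ and $p_n$ are multiples of $z_I^{2n}e^{\lambda_It}$, with factors that are smooth on $\mathcal U$. This gives the stated form. For $I=\{i\}$ the coefficients are $z_i^{2n+1}e^{\lambda(z_i)t}$ and $z_i^{2n}e^{\lambda(z_i)t}$, as required. ∎

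For a formal extensive observable $q$, define a function on $\mathcal U$ by
$$\mathcal E[q](z)=\sum_{\{I_1,\dots,I_k\}}\ \sum_{\sigma_1,\dots,\sigma_k=\pm}y_{I_1}^{\sigma_1}\cdots y_{I_k}^{\sigma_k}\;q_k(\sigma_1z_{I_1},\dots,\sigma_kz_{I_k}).$$
The first sum runs over all partitions of $[m]$. The substitutions again preserve Haar measure. Hence $\mathcal E$ is continuous from $\prod_{k\le m}L^1(\mathbb T_k)$ to $L^1_{\rm loc}(\mathcal U)$.

**Lemma 7.** *For every formal extensive observable, $\mathcal E[D_Tq]=\Omega_m\,\mathcal E[q]$ almost everywhere on $\mathcal U$.*

*Proof.* First suppose that $q$ comes from a polynomial density $\rho$ in finitely many variables. The coefficient of $\varepsilon_{[m]}$ in $\rho(y(t))$ is $e^{\Omega_mt}\mathcal E[q]$. The identity then follows from $\frac d{dt}\rho(y)=(D_T\rho)(y)$.

The symbols of such densities are all the symmetric trigonometric polynomials. These are dense among symmetric $L^1$ functions, and both sides of the identity are continuous in $q$. ∎

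### 4.2 Rigidity of the time shift

Write $z_i=e^{\mathrm i\theta_i}$ and $\omega=\sum_{i=1}^m\sin\theta_i$, so that $\Omega_m=2\mathrm i\omega$.

For $k\ge3$, the function $\Omega_k$ is nonzero almost everywhere on $\mathbb T_k$. Indeed, on either component $\sum_i\theta_i\in\{0,\pi\}$ (mod $2\pi$), it is analytic in $\theta_1,\dots,\theta_{k-1}$, and $\partial_{\theta_1}\partial_{\theta_2}\Omega_k=-2\mathrm i\sin\theta_k\not\equiv0$.

**Lemma 8.** *Let $m\ge4$, and let $g\in L^1(\mathbb R/2\pi\mathbb Z)$ be even. Put*
$$f(\theta)=g(\theta)\sin\theta,\qquad F=\sum_{i=1}^mf(\theta_i).$$
*If $F/\omega\in L^1_{\rm loc}(\mathcal U)$, then $g$ is constant almost everywhere.*

*Proof. Step 1: a family of resonances.* Fix $\theta\in(0,\pi)$ and put $c=\cos\theta$. For small $h>0$ consider
$$\Theta(h)=(\theta,\ -\theta-h,\ \alpha,\ \pi+\beta,\ h^2,\dots,h^2),$$
with $m-4$ final entries equal to $h^2$. The conditions $\sum_i\theta_i=\pi$ and $\omega=0$ read
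$$\alpha+\beta=h-(m-4)h^2,$$
$$\sin\alpha-\sin\beta=\sin(\theta+h)-\sin\theta-(m-4)\sin (h^2).$$
The implicit function theorem gives smooth solutions
$$\alpha=\tfrac12(1+c)h+O(h^2),\qquad \beta=\tfrac12(1-c)h+O(h^2).$$

Both are positive for small $h>0$, so no entry of $\Theta(h)$ lies in $\pi\mathbb Z$. The pair sums that tend to zero are $-h$ and, when present, $\alpha+h^2$ and $2h^2$. These are all nonzero. Every other pair sum tends to $\pm\theta$, $\pi\pm\theta$ or $\pi$. Hence $\Theta(h)\in\mathcal U$.

Moreover, $\cos\theta_2,\cos\theta_3,\cos\theta_4$ tend to $c,1,-1$. They are therefore distinct for small $h$.

*Step 2: $f$ is smooth away from $\pi\mathbb Z$.* Fix a small $h>0$. Since $\cos\theta_3\ne\cos\theta_4$, we can use
$$(\theta_1,\omega,x),\qquad x=(\theta_2,\theta_5,\dots,\theta_m),$$
as coordinates on $\mathbb T_m$ near $\Theta(h)$. In these coordinates,
$$\frac{\partial\theta_3}{\partial\theta_2}=\frac{\cos\theta_4-\cos\theta_2}{\cos\theta_3-\cos\theta_4}\ne0,\qquad \frac{\partial\theta_4}{\partial\theta_2}=\frac{\cos\theta_2-\cos\theta_3}{\cos\theta_3-\cos\theta_4}\ne0.$$
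So each $\theta_i$ with $i\ge2$ has a nonzero derivative along some coordinate of $x$.

Take a test function $\chi(x)$ with small support and integral one, and put
$$G(\theta_1,\omega)=\sum_{i\ge2}\int f\big(\theta_i(\theta_1,\omega,x)\big)\chi(x)\,dx.$$
In the $i$-th integral, use $\theta_i$ as one of the integration variables. All dependence on $(\theta_1,\omega)$ then lies in a smooth compactly supported kernel. Thus $G$ is smooth.

By hypothesis, $(f(\theta_1)+G(\theta_1,\omega))/\omega$ is integrable near $(\theta,0)$. Since $1/\omega$ is not integrable at zero, Fubini's theorem gives $f(\theta_1)=-G(\theta_1,0)$ for almost every $\theta_1$ near $\theta$.

The point $\theta$ was arbitrary and $f$ is odd. After a change on a null set, $f$ is therefore smooth on $\mathbb R\setminus\pi\mathbb Z$.

*Step 3: the long-wave limit.* Now $F$ is smooth near $\Theta(h)$. Integrability of $F/\omega$ forces $F=0$ on $\{\omega=0\}$ there. By Lagrange multipliers, there are $A(h)$ and $B(h)$ such that, at $\Theta(h)$,
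$$f'(\theta_i)=A(h)+B(h)\cos\theta_i\qquad\text{for all }i.$$

Since $f'$ is even, we can write $f'(\theta)=\varphi(\cos\theta)$ with $\varphi\in C^\infty(-1,1)$. Eliminating $A$ and $B$ from the equations for $i=1,2,3$ gives
$$\varphi(\cos\alpha)=\varphi(c)+\frac{\varphi(\cos(\theta+h))-\varphi(c)}{\cos(\theta+h)-c}\,(\cos\alpha-c).$$
As $h\downarrow0$, the angle $\alpha$ decreases continuously to zero. Hence the one-sided limit $\varphi(1-)$ exists, and
$$\varphi(1-)=\varphi(c)+(1-c)\varphi'(c).$$

This holds for every $c\in(-1,1)$, and the left side does not depend on $c$. Differentiating gives $(1-c)\varphi''(c)=0$. So $\varphi$ is affine, and
$$f(\theta)=A_0+A_1\theta+A_2\sin\theta\qquad\text{on }(0,\pi).$$
Finally, $g=f/\sin\theta$ is integrable at both $0$ and $\pi$. This forces $A_0=A_1=0$, and evenness gives $g=A_2$ almost everywhere. ∎

The term $A_0$ is the phonon number of kinetic theory [8]. It is removed by the integrability of $g$.

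### 4.3 Proof of Theorem 1

The group $\mathbb T_2$ consists of the circles $(z,1/z)$ and $(z,-1/z)$. On the second circle $\Omega_2=2\lambda(z)$. So $(Dq)_2=0$ gives
$$q_2(z,-1/z)=0\quad\text{almost everywhere}. \tag{9}$$
Put $g(\theta)=q_2(e^{\mathrm i\theta},e^{-\mathrm i\theta})$. This function is integrable, and it is even because $q_2$ is symmetric.

We now compare $D$ with $D_T$. By (3), only terms of (4) with $|I|\ge m-1$ can differ, and the term $I=[k]$ vanishes. Hence
$$((D-D_T)q)_k=0\qquad\text{for }k<m. \tag{10}$$

For $k=m$, only the sets $I=[m]\setminus\{i\}$ contribute. Put $\sigma=z_1\cdots z_m=\pm1$. For these sets, $z_I=\sigma/z_i$ and $\lambda(z_I)=-\sigma\lambda(z_i)$. Using (9), we find
$$((D-D_T)q)_m=-\frac{\kappa\sigma}2\sum_i\lambda(z_i)g(\theta_i)=-\mathrm i\kappa\sigma F,$$
with $F$ as in Lemma 8.

By (10), only the partition into singletons contributes to $\mathcal E[(D-D_T)q]$. Since $Dq$ vanishes through degree $m$, Lemma 7 gives
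$$0=\mathcal E[Dq]=2\mathrm i\omega\,\mathcal E[q]-\mathrm i\kappa\sigma F.$$
As $\kappa\ne0$, it follows that
$$\frac F\omega=\frac{2\sigma}{\kappa}\,\mathcal E[q]\in L^1_{\rm loc}(\mathcal U).$$
By Lemma 8, $g$ is constant.

The normalised energy has quadratic part $(u_0^2+u_1^2)/2$, for which $g=2$. Subtracting a multiple of it makes $q_2=0$. On $\mathbb T_1=\{\pm1\}$, momentum and stretch have the symbols $1$ and $z$. Subtracting multiples of these makes $q_1=0$ as well. Neither subtraction changes $Dq$.

Now let $3\le k\le M$, and suppose $q_j=0$ for all $j<k$. Then (4) reduces to $\Omega_kq_k=0$, so $q_k=0$ almost everywhere. Induction proves the first assertion.

For sharpness, take the density $(p_0+p_1)\Phi_T(r_0)+\gamma p_0^3/3$. Its symbols satisfy $D_Tq=0$ by (2). Identity (10) holds for every observable, so $(Dq)_k=0$ for $k<m$. But here $g(\theta)=4\cos\theta$, which is not constant. ∎

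### 4.4 Proof of Corollary 2

After moving the centre slightly and shrinking the polydisc, we may assume $V''(\bar r)\ne0$. Then $m<\infty$.

By Cauchy's estimates, each Taylor form $B_k$ of $\rho$ is a norm limit, on $(\ell^\infty)^k$, of forms involving finitely many variables. The symbols $q_k$ are therefore continuous. By (4), so are the $(Dq)_k$.

The waves $w_z$ with $z^{2N}=1$ form a basis of the $N$-periodic configurations. On such waves, the $k$-th Taylor form of $\mathcal Q_N$ equals
$$\sum_{n=0}^{N-1}(z_1\cdots z_k)^{2n}B_k(w_{z_1},\dots,w_{z_k})=\begin{cases}Nq_k(z),&z\in\mathbb T_k,\\0,&\text{otherwise.}\end{cases} \tag{11}$$
The same formula holds for $D\mathcal Q_N$, with $Dq$ in place of $q$.

If $\mathcal Q_N$ is conserved, then $(Dq)_k$ vanishes at all points of $\mathbb T_k$ whose coordinates are $2N$-th roots of unity. As $N$ runs through any infinite set, these points are dense in $\mathbb T_k$. Hence $Dq=0$.

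By Theorem 1, $q$ is a linear combination of stretch, momentum and energy almost everywhere. By continuity, this holds everywhere. Formula (11) then gives the asserted identity for the Taylor series of every $\mathcal Q_N$, with $c_0$ fixed by the value at the uniform state. Analyticity completes the proof. ∎
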